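\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\def\B{{\boldsymbol B}}
\def\Be{{\boldsymbol B}^{\rm even}}
\def\Bo{{\boldsymbol B}^{\rm odd}}
\def\oM{\overline{\mathcal{M}}}
\def\cM{{\mathcal{M}}}
\def\C{\mathbb{C}}
\def\d{\partial}
\def\End{{\rm End}}
\def\Aut{{\rm Aut}}
\def\F{\mathsf{F}}
\def\W{\mathsf{W}}
\def\D{\mathsf{D}}
\def\sltwo{{\mathsf{sl}}_2}
\renewcommand{\qedsymbol}{$\Diamond$}

\newtheorem{theorem}{Theorem}
\newtheorem*{classification}{Givental--Teleman classification}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\title{A short proof of the $r$-spin relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Pandharipande, Pixton, and Zvonkine found a hypergeometric sum over stable
graphs which equals Witten's $r$-spin class in one degree and vanishes in all
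higher degrees. We give a short proof of their theorem for every $r\geq 2$.
As in their work, the Givental--Teleman classification provides the passage to
higher genus. The required genus 0 information is obtained by differentiating
a single commutator, and the $R$-matrix by taking the odd part of a
polynomial. The formula for the genus 0 correlators in terms of
$\sltwo$-invariants, on which the original proof rests, is not needed.
We derive it afterwards in about a page.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Overview}\label{overview}

The central result of Pandharipande, Pixton, and Zvonkine in \cite{PPZ}
(Theorems 4 and 8 there, Theorem \ref{Thm:main} below) is an explicit family
of tautological relations on $\oM_{g,n}$, together with a formula for Witten's
$r$-spin class. The strategy comes from their earlier paper \cite{PPZ3}: shift
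Witten's theory to a semisimple point $\tau$, apply the Givental--Teleman
classification, and compare degrees. For general $r$, the work consists in
finding the quantum product, the topological field theory, and the $R$-matrix
at $\tau$.

In \cite{PPZ}, the product is extracted from a formula for {\em all} genus 0
correlators. That formula requires a reconstruction argument and a verification
of the WDVV equations, which is reduced in several steps to a cyclic identity
in three variables. The idempotents are then checked by trigonometric
summations, and the $R$-matrix is checked entry by entry.

We keep the strategy and replace each of these calculations.
\begin{enumerate}
\item[$\bullet$] Let $X$ be quantum multiplication by $e_1$. One derivative of
the associativity equation shows that $[X,\d_aX]$ is a constant matrix. This
determines $X$ at every point.
\item[$\bullet$] At $\tau$, the operator $X$ is the adjacency matrix of a path.
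Its eigenvectors give the idempotents, and we never have to multiply two of
them.
\item[$\bullet$] At $\tau$, multiplication by the Euler field is twice an
involution which anticommutes with the grading operator. The recursion for the
$R$-matrix becomes an identity for polynomials in one variable.
\end{enumerate}

Theorems \ref{Thm:sl2}--\ref{Thm:main} are all due to \cite{PPZ}; our
contribution is the proofs. The later results of \cite{PPZ} on $\cM_{g,n}$ and
on polynomiality in $r$ are not revisited.

There are several related approaches. For the Landau--Ginzburg model of the
$A_{r-1}$ singularity, the linearity of $X$ in flat coordinates and the link
between Chebyshev polynomials and fusion rules go back to Dijkgraaf, Verlinde,
and Verlinde \cite{DVV} and to Gepner \cite{Gepner}. To use these results for
Witten's class, one must construct that model and identify it with $r$-spin
theory \cite{JKV,Witten}. We need neither step. Our formula for $X$ is also
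equivalent to \cite[Proposition 4.1]{PPZ}, which is deduced there {\em from}
the $\sltwo$ formula. The idea of controlling genus 0 through generators of the
ring is that of the first reconstruction theorem of Kontsevich and Manin
\cite{KM}.

Cavalieri, Kelly, and Silversmith \cite{CKS} proved a different closed formula
for the genus 0 correlators by solving recursions derived from WDVV. Basalaev,
Dunin-Barkowski, and Natanzon \cite{BDN} gave an enumerative formula for the
coefficients of the $A_{r-1}$ potential in a stable range, in connection with
the dispersionless Fay identity. The kernel \eqref{kernel} used in Section
\ref{Sec:sl2} is familiar from that identity. Charbonnier, Chidambaram,
Garcia-Failde, and Giacchetto \cite{CCGG} recovered the topological field
theory and the $R$-matrix computed in \cite{PPZ} from a spectral curve and the
asymptotics of Airy-type functions.

\subsection{Cohomological field theories}\label{cft}

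We use the conventions of \cite{PPZ3} for cohomological field theories (CohFTs)
with unit. Coefficients are extended to $\C$, and degrees are complex degrees.
Let $\Omega$ be a CohFT on $(V,\eta)$, and let $\{e_a\}$ be a basis of $V$ in
which $e_0$ is the unit. The degree 0 part $\omega$ of $\Omega$ is a
topological field theory. The rule
$\eta(u\bullet v,w)=\Omega_{0,3}(u,v,w)$ makes $V$ a commutative and
associative algebra. We write $p_m$ for the map forgetting the last $m$
markings.

A series $R(z)=1+R_1z+\cdots\in\End(V)[[z]]$ is {\em symplectic} if
$R^{-1}(z)=R^*(-z)$, where $*$ is the adjoint for $\eta$. Givental's action
\cite{Givental}, in the form of \cite[Definition 2.13]{PPZ3}, then produces
tautological classes $(R.\omega)_{g,n}$. They are sums over stable graphs
$\Gamma$, with weights $1/|\Aut(\Gamma)|$, of push-forwards of the contraction
of the following tensors:
\begin{enumerate}
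\item[(i)] $R^{-1}(\psi)$ on each leg,
\item[(ii)]
$\big(\eta^{-1}-R^{-1}(\psi')\,\eta^{-1}R^{-1}(\psi'')^{\mathsf t}\big)/
(\psi'+\psi'')$ on each edge,
\item[(iii)] $\sum_{m\geq0}\frac1{m!}\,p_{m*}\,\omega_{g(v),n(v)+m}$ on each
vertex $v$, with $\psi\,(e_0-R^{-1}(\psi)e_0)$ inserted at each of the $m$
additional markings.
\end{enumerate}

The theory $\Omega$ is {\em homogeneous}, with Euler field
$\beta+\sum_a\alpha_at^a\d_a$ and conformal dimension $\delta$, if
\begin{multline}\label{homog}
\deg\,\Omega_{g,n}(e_{a_1},\dots,e_{a_n})
+p_{1*}\,\Omega_{g,n+1}(e_{a_1},\dots,e_{a_n},\beta)\\
=\Big((g-1)\delta+\sum_{i=1}^n(1-\alpha_{a_i})\Big)\,
\Omega_{g,n}(e_{a_1},\dots,e_{a_n})\,.
\end{multline}
Here $\beta\in V$, and $\deg$ multiplies $H^{2d}$ by $d$. We also require that
$\alpha_0=1$ and that the grading operator
$\mu(e_a)=(1-\frac\delta2-\alpha_a)\,e_a$ be skew-adjoint.

The following general result is \cite[Theorem 1 and Section 8]{Teleman}. It
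plays exactly the same role here as in \cite{PPZ}.

\begin{classification}
Let $\Omega$ be a homogeneous CohFT with unit whose algebra $(V,\bullet)$ is
semisimple, and let $\xi$ be multiplication by $\beta$. Then $\Omega=R.\omega$
for a symplectic series $R$ satisfying\footnote{Teleman's Euler field has the
opposite sign, see \cite[Section 1.2]{PPZ3}. The eigenvalues of $\xi$ are not
required to be distinct.}
\begin{equation}\label{recursion}
R_0=1\,,\qquad [R_{m+1},\xi]=(m+\mu)R_m\quad(m\geq0)\,.
\end{equation}
\end{classification}

\subsection{Witten's $r$-spin class}\label{wsc}

Fix $r\geq2$. From now on, $V$ has basis $e_0,\dots,e_{r-2}$ and
$\eta(e_a,e_b)=\delta_{a+b,r-2}$. We set $e_a=0$ for every other integer $a$.
Witten's classes \cite{JKV,PV,Witten},
$$W^r_{g,n}(a_1,\dots,a_n)=\W_{g,n}(e_{a_1},\dots,e_{a_n})\in H^*(\oM_{g,n})\,,$$
form a CohFT $\W$ with unit $e_0$. Denote the genus 0 correlators by
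$$\langle a_1,\dots,a_n\rangle=\int_{\oM_{0,n}}W^r_{0,n}(a_1,\dots,a_n)\,.$$
Apart from the CohFT axioms, we use only two standard properties. First,
$W^r_{g,n}(a_1,\dots,a_n)$ has pure degree
\begin{equation}\label{degree}
\D=\D^r_{g,n}(a_1,\dots,a_n)=\frac{(r-2)(g-1)+\sum_i a_i}{r}\,,
\end{equation}
and so is zero if $\D$ is not an integer. Second,
\begin{equation}\label{initial}
\langle a,b,c\rangle=\delta_{a+b+c,\,r-2}\,,\qquad
\langle1,1,r-2,r-2\rangle=\frac1r\quad(r\geq3)\,.
\end{equation}
In genus 0, the condition $\D=n-3$ for a nonzero correlator reads
\begin{equation}\label{select}
\sum_{i=1}^n(r-a_i)=2r+2\,.
\end{equation}
Every summand on the left is at least 2.

Let $\rho_k$ be the irreducible representation of $\sltwo=\sltwo(\C)$ of
dimension $k+1$.

\begin{theorem}[{\cite[Theorem 2]{PPZ}}]\label{Thm:sl2}
If $n\geq3$ and $a_1,\dots,a_n\in\{0,\dots,r-2\}$ satisfy \eqref{select}, then
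$$\langle a_1,\dots,a_n\rangle=\frac{(n-3)!}{r^{n-3}}\,
\dim\big[\rho_{r-2-a_1}\otimes\cdots\otimes\rho_{r-2-a_n}\big]^{\sltwo}\,.$$
\end{theorem}

\subsection{Shifted Witten class}

The shift of $\W$ by $t=\sum_at^ae_a\in V$ is
\begin{equation}\label{shift}
\W^t_{g,n}(v_1,\dots,v_n)=\sum_{m\geq0}\frac1{m!}\,
p_{m*}\W_{g,n+m}(v_1,\dots,v_n,t,\dots,t)\,.
\end{equation}
The sum is finite by \eqref{degree}. As a formal consequence of the axioms,
$\W^t$ is again a CohFT with unit $e_0$, see \cite[Section 1.1]{PPZ3}. Its
product is given by
$$\eta(e_a\bullet_te_b,e_c)=\d_a\d_b\d_c\F\,,\qquad
\F=\sum_{n\geq3}\ \sum_{a_1,\dots,a_n}
\langle a_1,\dots,a_n\rangle\frac{t^{a_1}\cdots t^{a_n}}{n!}\,,$$
where $\d_a=\d/\d t^a$. By \eqref{select}, $\F$ is a polynomial. The point of
interest is
$$\tau=r\,e_{r-2}\,.$$

The {\em Verlinde algebra} is the complexified representation ring of $\sltwo$
modulo the ideal generated by $\rho_{r-1}$. It has basis
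$\rho_0,\dots,\rho_{r-2}$, and has level $r$ in the terminology of \cite{PPZ}.

\begin{theorem}[{\cite[Theorem 3]{PPZ}}]\label{Thm:Verlinde}
The map $e_a\mapsto\rho_a$ is an isomorphism from $(V,\bullet_\tau)$ to the
Verlinde algebra.
\end{theorem}

\subsection{Tautological relations}\label{relations}

Let $\theta_k=k\pi/r$, and define
\begin{equation}\label{omega}
\omega_{g,n}(e_{a_1},\dots,e_{a_n})=\Big(\frac r2\Big)^{g-1}\,
\sum_{k=1}^{r-1}\frac{(-1)^{(k-1)(g-1)}\prod_{i=1}^n\sin\big((a_i+1)\theta_k\big)}
{(\sin\theta_k)^{2g-2+n}}\,.
\end{equation}
For $0\leq a\leq r-2$, let $\Be_{r,a}$ and $\Bo_{r,a}$ be the even and odd
parts of
$$\B_{r,a}(z)=\sum_{m\geq0}\frac1{m!}\Big(\!-\frac z{16r^2}\Big)^m\,
\prod_{i=1}^m\Big((2i-1)^2r^2-4(a+1)^2\Big)\,,$$
and define $R(z)\in\End(V)[[z]]$ by
\begin{equation}\label{Rdef}
R(z)\,e_a=\Be_{r,r-2-a}(z)\,e_a-\Bo_{r,a}(z)\,e_{r-2-a}\,.
\end{equation}

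\begin{theorem}[{\cite[Theorems 4 and 8]{PPZ}}]\label{Thm:main}
Formula \eqref{omega} defines a topological field theory, and $R$ is symplectic
with inverse
\begin{equation}\label{Rinv}
R^{-1}(z)\,e_a=\Be_{r,a}(z)\,e_a+\Bo_{r,a}(z)\,e_{r-2-a}\,.
\end{equation}
For $2g-2+n>0$ and $a_1,\dots,a_n\in\{0,\dots,r-2\}$, the degree $d$ part of
$$(R.\omega)_{g,n}(e_{a_1},\dots,e_{a_n})\in H^*(\oM_{g,n})$$
is zero if $d>\D$, and is $W^r_{g,n}(a_1,\dots,a_n)$ if $d=\D$.
\end{theorem}

The formulas of \cite{PPZ} carry a parameter $\phi\neq0$, which we have set to
1. It only multiplies the degree $d$ part by $\phi^{r(\D-d)/2}$, as we check in
Section \ref{phi}. So Theorem \ref{Thm:main} gives the statement for every
$\phi$.

\subsection{Plan of the paper}

Multiplication by $e_1$ is determined in Section \ref{Sec:X}. We specialize to
$\tau$ in Section \ref{Sec:tau}, where Theorem \ref{Thm:Verlinde} is proven and
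$\omega$ and $R$ are found. The proof of Theorem \ref{Thm:main} is completed in
Section \ref{Sec:rel}. Theorem \ref{Thm:sl2} is proven last, in Section
\ref{Sec:sl2}, using only Section \ref{Sec:X}.

\section{Multiplication by $e_1$}\label{Sec:X}

Let $C_a(t)$ be the operator $e_a\bullet_t$ on $V$, and let $X=C_1$. The $C_a$
commute with one another by associativity. Their entries are third derivatives
of $\F$, so they are self-adjoint and satisfy $\d_aC_b=\d_bC_a$. Define the
raising and lowering operators
$$Ne_a=e_{a+1}\,,\qquad Me_a=e_{a-1}\qquad(0\leq a\leq r-2)\,.$$
By \eqref{initial}, $X(0)=N$. We will twice use the following evident fact:
\begin{enumerate}
\item[$(*)$] if $e_0$ is a cyclic vector for $A$, an operator commuting with
$A$ is determined by its value on $e_0$.
\end{enumerate}

\begin{proposition}\label{Prop:X}
For every $t\in V$,
$$X(t)=N+\frac1r\sum_{a=0}^{r-2}t^aM^{r-1-a}\,.$$
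In particular, $e_0$ is a cyclic vector for $X(t)$.
\end{proposition}

\begin{proof}
For $r=2$ both sides are zero, so let $r\geq3$. The entries of $\d_1X$ are
generating series of correlators with two insertions equal to 1 and at least
two further insertions. The two 1's contribute $2r-2$ to \eqref{select}, which
leaves only 4. Hence the only correlator which occurs is
$\langle1,1,r-2,r-2\rangle$, and
$$\d_1X=\frac1rP\,,\qquad\text{where}\quad Pv=\eta(v,e_0)\,e_0\,.$$
Applying $\d_1$ to $[X,C_a]=0$ and using $\d_1C_a=\d_aX$, we find
$$[X,\d_aX]=\frac1r\,[C_a,P]\,.$$
Since $C_a$ is self-adjoint and $C_ae_0=e_a$, the right side does not depend
on~$t$:
$$[C_a,P]\,e_b=\delta_{b,r-2}\,e_a-\delta_{b,r-2-a}\,e_0=[N,M^{r-1-a}]\,e_b\,.$$
For the second equality, put $k=r-1-a$. Both $NM^k$ and $M^kN$ send $e_b$ to
$e_{b+1-k}$, except that the first kills $e_{k-1}$ and the second kills
$e_{r-2}$.

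Now fix $t$, let $L=\frac1r\sum_at^aM^{r-1-a}$, and expand
$X(st)=N+\sum_{j\geq1}X_js^j$. We have shown
\begin{equation}\label{ode}
\Big[X(st),\frac{d}{ds}X(st)\Big]=[N,L]\,.
\end{equation}
All the $X_j$ kill $e_0$, because $Xe_0=e_1$ at every point. So does $L$. The
constant term of \eqref{ode} is $[N,X_1-L]=0$, so $X_1=L$ by $(*)$. Let
$j\geq2$, and suppose $X_i=0$ for $1<i<j$. The coefficient of $s^{j-1}$ in
\eqref{ode} is then $j\,[N,X_j]=0$, so $X_j=0$ by $(*)$.

Finally, $X^ae_0$ equals $e_a$ plus a combination of the $e_b$ with $b<a$.
Hence $e_0$ is cyclic.
\end{proof}

\section{The semisimple point $\tau=(0,\dots,0,r)$}\label{Sec:tau}

\subsection{The quantum product (proof of Theorem \ref{Thm:Verlinde})}

At $\tau$, Proposition \ref{Prop:X} gives $X=N+M$, that is,
$$e_1\bullet_\tau e_a=e_{a-1}+e_{a+1}\,.$$
This is the Clebsch--Gordan rule for multiplication by $\rho_1$ in the Verlinde
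algebra. The two algebras are generated by $e_1$ and $\rho_1$ respectively, so
Theorem \ref{Thm:Verlinde} follows. \qed

\medskip
Let $J$ be the self-adjoint involution $Je_a=e_{r-2-a}$. Since $JNJ=M$, it
commutes with $X=N+M$. It agrees with $C_{r-2}$ on $e_0$, so $(*)$ gives
\begin{equation}\label{J}
C_{r-2}(\tau)=J\,.
\end{equation}

\subsection{The topological field theory}

\begin{proposition}\label{Prop:TFT}
The algebra $(V,\bullet_\tau)$ is semisimple, and the degree 0 part of
$\W^\tau$ is given by \eqref{omega}.
\end{proposition}

\begin{proof}
For $1\leq k\leq r-1$, the vector
$v_k=\sum_a\sin\big((a+1)\theta_k\big)\,e_a$ satisfies
$$Xv_k=2\cos\theta_k\cdot v_k\,,\qquad Jv_k=(-1)^{k-1}v_k\,.$$
The $r-1$ eigenvalues of $X$ are distinct. Since $X$ is a self-adjoint
multiplication operator, its eigenlines $\C v_k$ are mutually orthogonal
ideals. Hence the algebra is semisimple, and its primitive idempotents
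$\epsilon_k$ are the components of the unit $e_0$ along these lines.

From the formula for $Jv_k$ and from $\sum_{j=1}^{r-1}\sin^2(j\theta_k)=r/2$,
we get
$$\eta(e_a,v_k)=(-1)^{k-1}\sin\big((a+1)\theta_k\big)\,,\qquad
\eta(v_k,v_k)=(-1)^{k-1}\,\frac r2\,.$$
So $e_a=\frac2r\sum_k\sin\big((a+1)\theta_k\big)\,v_k$. Taking $a=0$ gives
$\epsilon_k=\frac2r\sin\theta_k\cdot v_k$, and therefore
$$e_a=\sum_{k=1}^{r-1}\frac{\sin\big((a+1)\theta_k\big)}{\sin\theta_k}\,
\epsilon_k\,,\qquad
\eta(\epsilon_k,\epsilon_k)=(-1)^{k-1}\,\frac2r\,\sin^2\theta_k\,.$$

Evaluate the degree 0 part of $\W^\tau_{g,n}$ by the gluing axiom on a
trivalent graph, in the basis $\{\epsilon_k\}$. All half-edges must carry the
same index $k$. Each of the $2g-2+n$ vertices contributes
$\eta(\epsilon_k,\epsilon_k)$, and each of the $3g-3+n$ edges contributes the
inverse. The value on $(e_{a_1},\dots,e_{a_n})$ is thus
$$\sum_{k=1}^{r-1}\eta(\epsilon_k,\epsilon_k)^{1-g}\,
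\prod_{i=1}^n\frac{\sin\big((a_i+1)\theta_k\big)}{\sin\theta_k}\,,$$
which is \eqref{omega}.
\end{proof}

\subsection{Euler field and grading operator}\label{euler}

Let $w_m$ be the $m$th summand of $\W^\tau_{g,n}(e_{a_1},\dots,e_{a_n})$ in
\eqref{shift}. By \eqref{degree},
\begin{equation}\label{drop}
w_m\ \text{ has pure degree }\ \D+\frac{m(r-2)}r-m=\D-\frac{2m}r\,.
\end{equation}
Also, $p_{1*}\W^\tau_{g,n+1}(e_{a_1},\dots,e_{a_n},\tau)=\sum_m m\,w_m$. Hence,
as observed in \cite[Section 1.2]{PPZ3}, $\W^\tau$ satisfies \eqref{homog} with
$$\alpha_a=1-\frac ar\,,\qquad\delta=\frac{r-2}r\,,\qquad
\beta=\frac2r\,\tau=2e_{r-2}\,.$$
By \eqref{J}, the operators in \eqref{recursion} are
$$\xi=2J\,,\qquad\mu\,e_a=\mu_a\,e_a\quad\text{with}\quad
\mu_a=\frac{a+1}r-\frac12\,.$$
Since $\mu_{r-2-a}=-\mu_a$, we have $\mu^*=-\mu$ and $J\mu=-\mu J$.

\subsection{The $R$-matrix}

Consider the polynomials
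$$q_m(x)=\frac{(-1)^m}{4^m\,m!}\prod_{j=-m}^{m-1}(x+j)\,,\qquad q_0=1\,.$$

\begin{proposition}\label{Prop:R}
At $\tau$, the unique solution of \eqref{recursion} is $R_m=q_m(\mu)J^m$. The
series $\sum_m R_mz^m$ equals \eqref{Rdef}.
\end{proposition}

\begin{proof}
The polynomial $(x+m)\,q_m(x)$ is odd, and
$$q_{m+1}(x)=\frac14\Big(1-\frac x{m+1}\Big)\cdot(x+m)\,q_m(x)\,.$$
So the odd part of $q_{m+1}$ is $\frac14(x+m)\,q_m(x)$. Using $J\mu=-\mu J$ and
$J^2=1$, we obtain the recursion:
$$\big[q_{m+1}(\mu)J^{m+1},2J\big]=2\big(q_{m+1}(\mu)-q_{m+1}(-\mu)\big)J^m
=(m+\mu)\,q_m(\mu)J^m\,.$$

Let $S$ be the difference of two solutions, and suppose $S_{m-1}=0$ for some
$m\geq1$. Then $S_m$ commutes with $J$. Conjugating the equation
$[S_{m+1},2J]=(m+\mu)S_m$ by $J$ gives $-[S_{m+1},2J]=(m-\mu)S_m$. The sum of
the two equations is $2mS_m=0$. Since $S_0=0$, uniqueness follows by induction.

To compare with \eqref{Rdef}, substitute $2(a+1)=r(2\mu_a+1)$ in the definition
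of $\B_{r,a}$. The $i$th factor of the product becomes
$-4r^2(-\mu_a-i)(-\mu_a+i-1)$, so
\begin{equation}\label{Bq}
[z^m]\,\B_{r,a}=(-1)^mq_m(-\mu_a)=(-1)^mq_m(\mu_{r-2-a})\,.
\end{equation}
Now $q_m(\mu)J^me_a$ is $q_m(\mu_a)\,e_a$ for even $m$, and is
$q_m(\mu_{r-2-a})\,e_{r-2-a}$ for odd $m$. By \eqref{Bq}, these are the
coefficients of \eqref{Rdef}.
\end{proof}

\section{Tautological relations}\label{Sec:rel}

\subsection{Proof of Theorem \ref{Thm:main}}

By Proposition \ref{Prop:TFT} and Section \ref{euler}, $\W^\tau$ is a
semisimple homogeneous CohFT with unit, whose topological part is
\eqref{omega}. By Proposition \ref{Prop:R}, the series provided by the
Givental--Teleman classification is \eqref{Rdef}. Hence $R$ is symplectic and
$$R.\omega=\W^\tau\,.$$
The $z^m$ coefficient of $R^{-1}(z)=R^*(-z)$ is $(-1)^mJ^mq_m(-\mu)$, so
\eqref{Rinv} follows from \eqref{Bq}. By \eqref{drop}, the class
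$\W^\tau_{g,n}(e_{a_1},\dots,e_{a_n})=\sum_mw_m$ has no part of degree greater
than $\D$, and its part of degree $\D$ is $w_0=W^r_{g,n}(a_1,\dots,a_n)$. \qed

\subsection{The parameter $\phi$}\label{phi}

For general $\phi$, the graph sum of \cite{PPZ} is defined in the frame
$\widehat e_a=\phi^{-(2a-r+2)/4}e_a$, in which $\eta$ has the same matrix. In
that frame, \eqref{omega} is multiplied by $\phi^{(r-2)(2g-2+n)/4}$, and $z$ is
replaced by $\phi^{-r/2}z$ in \eqref{Rdef}.

Consider a term of degree $d$. The vertices together contribute
$\phi^{(r-2)(2g-2+n)/4}$, since the factor from each additional marking in
(iii) is cancelled by $e_0=\phi^{-(r-2)/4}\,\widehat e_0$. The orders of the
coefficients of $R^{-1}$ add up to $d$, so these coefficients contribute
$\phi^{-rd/2}$. After writing the inputs $e_{a_i}$ in the new frame, the total
exponent of $\phi$ is
$$\frac{(r-2)(2g-2+n)}4-\frac{rd}2+\sum_{i=1}^n\frac{2a_i-r+2}4
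=\frac{r(\D-d)}2\,,$$
as stated in Section \ref{relations}.

\subsection{An example: $r=3$, $g=0$, $n=4$}

The following case checks the sign conventions. For $r=3$, the value of
$\omega_{0,n}$ on basis vectors is 1 if $e_1$ occurs an odd number of times,
and 0 otherwise. Moreover,
$$R^{-1}(z)\,e_0=e_0-\tfrac5{144}\,z\,e_1+\cdots\,,\qquad
R^{-1}(z)\,e_1=e_1+\tfrac7{144}\,z\,e_0+\cdots\,.$$
The degree 1 part of $(R.\omega)_{0,4}(e_1,e_1,e_1,e_1)$ is therefore
$$\tfrac7{144}(\psi_1+\psi_2+\psi_3+\psi_4)+\tfrac5{144}\,\kappa_1
+\tfrac5{144}\,\Delta\,,$$
where $\Delta$ is the sum of the three boundary points. The integral is
$\frac{28+5+15}{144}=\frac13$, in agreement with \eqref{initial}.

\section{Representations of $\sltwo(\C)$}\label{Sec:sl2}

\subsection{Characters}

For every integer $a\leq r-1$, possibly negative, let
$$\chi_a=xy\,\frac{x^{r-1-a}-y^{r-1-a}}{x-y}\,.$$
Then $\chi_{r-1}=0$. For $a\leq r-2$, the polynomial $\chi_a$ has degree $r-a$
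and is the character of the representation
$\det\otimes\,{\rm Sym}^{r-2-a}(\C^2)$ of ${\rm GL}_2$. For a power series
$G(x,y)$, let
$$\{G\}=[x^{r+2}y^{r+1}]\ (x-y)\,G\,.$$
If $G$ is a character, $\{G\}$ is the multiplicity of $\det^{r+1}$ by Weyl's
formula. So, for integers $a_i\leq r-2$,
\begin{equation}\label{weyl}
\{\chi_{a_1}\cdots\chi_{a_n}\}=
\dim\big[\rho_{r-2-a_1}\otimes\cdots\otimes\rho_{r-2-a_n}\big]^{\sltwo}
\end{equation}
if \eqref{select} holds, and the left side is zero otherwise. The first part of
the next lemma is the highest weight bound used in
\cite[Proposition 1.4]{PPZ}.

\begin{lemma}\label{Lem:CG}
We have $\{\chi_{a_1}\cdots\chi_{a_n}\}=0$ if some $a_i<n-3$. For
$a,b,c\in\{0,\dots,r-2\}$, we have
$\{\chi_a\chi_b\chi_c\}=\delta_{a+b+c,\,r-2}$.
\end{lemma}

\begin{proof}
We may assume \eqref{select}. The highest weights $r-2-a_i$ then add up to
$2(r+1-n)$. An invariant can exist only if no highest weight exceeds half of
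the sum, which means that $a_i\geq n-3$ for all $i$. For $n=3$, this condition
gives exactly one invariant by the Clebsch--Gordan rule, since the sum is even.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:sl2}}

Define a symmetric trilinear form on $V$, polynomial in $t$, by
\begin{equation}\label{Theta}
\Theta(e_a,e_b,e_c)=\Big\{\frac{\chi_a\chi_b\chi_c}{1-U}\Big\}\,,\qquad
U=\frac1r\sum_{j=0}^{r-2}t^j\chi_j\,.
\end{equation}
It suffices to prove
\begin{equation}\label{goal}
\Theta(u,v,w)=\eta(u\bullet_tv,w)\,.
\end{equation}
Indeed, evaluating \eqref{goal} on $(e_{a_1},e_{a_2},e_{a_3})$ and applying
$\d_{a_4}\cdots\d_{a_n}$ at $t=0$ gives
$\frac{(n-3)!}{r^{n-3}}\{\chi_{a_1}\cdots\chi_{a_n}\}
=\langle a_1,\dots,a_n\rangle$, which is the Theorem by \eqref{weyl}.

After expanding \eqref{Theta} in powers of $U$, Lemma \ref{Lem:CG} has three
consequences:
\begin{enumerate}
\item[(a)] equation \eqref{goal} holds at $t=0$,
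\item[(b)] $\Theta(e_0,v,w)=\eta(v,w)$ for all $t$,
\item[(c)] equation \eqref{Theta} remains true if an index is negative or equal
to $r-1$, both sides being zero.
\end{enumerate}

We claim that $X$ can be moved between the arguments of $\Theta$. Let
$$f(x)=\frac1x+\frac1r\sum_{j=0}^{r-2}t^jx^{r-1-j}\,.$$
Directly from the definitions,
\begin{equation}\label{kernel}
f(y)-f(x)=\frac{x-y}{xy}\,(1-U)\,.
\end{equation}
Put $k=r-1-a$ and $l=r-1-b$. By Proposition \ref{Prop:X} and (c), replacing
$e_a$ by $Xe_a$ in \eqref{Theta} replaces $\chi_a$ by
$$\chi_{a+1}+\frac1r\sum_{j=0}^{r-2}t^j\chi_{a-(r-1-j)}
=xy\,\frac{f(x)x^k-f(y)y^k}{x-y}\,.$$
By expanding both sides, we see
\begin{multline*}
\big(f(x)x^k-f(y)y^k\big)(x^l-y^l)-(x^k-y^k)\big(f(x)x^l-f(y)y^l\big)\\
=\big(f(y)-f(x)\big)(x^ky^l-x^ly^k)\,.
\end{multline*}
By \eqref{kernel}, the denominator $1-U$ cancels:
$$\Theta(Xe_a,e_b,e_c)-\Theta(e_a,Xe_b,e_c)
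=\Big\{xy\,\frac{x^ky^l-x^ly^k}{x-y}\,\chi_c\Big\}\,.$$
The right side is independent of $t$, and the left side vanishes at $t=0$ by
(a). Hence $\Theta(Xu,v,w)=\Theta(u,Xv,w)$ for all $t$, as claimed.

Since $e_0$ is cyclic, any $u\in V$ equals $Q(X)e_0$ for a polynomial $Q$, and
then $u\bullet_tv=Q(X)v$. Using (b), we conclude
$$\Theta(u,v,w)=\Theta\big(e_0,Q(X)v,w\big)=\eta(u\bullet_tv,w)\,,$$
which is \eqref{goal}. \qed

\end{document}
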